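\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Counting Suslin trees and bases for Suslin lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the number of normal Suslin trees up to club isomorphism is either $2^k-1$ for some $k<\omega$ or at least the continuum, and that all of these finite values are consistent. In our model with $2^k-1$ Suslin trees, the least size of a basis for the Suslin lines is $k$, and no Suslin line is $2$-entangled. The proof uses a relative form of entangledness which survives the addition of isomorphisms.
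\end{abstract}

\maketitle

The subject of this article is the number of Suslin trees and lines which a model of set theory can contain. Following Abraham and Shelah \cite{AS}, trees $T$ and $U$ are \emph{club isomorphic} if $T\res C$ and $U\res C$ are isomorphic for some club $C\subseteq\omega_1$. We call a club isomorphism class of normal Suslin trees a \emph{type}. There are no types under Suslin's hypothesis, and there are $2^{\omega_1}$ under $\Diamond$. Abraham and Shelah \cite{AS,AS2} built a model of \textsf{GCH} in which all Suslin trees come from the derived trees of one free tree, and this model has $\omega_1=2^\omega$ types. Krueger \cite{K2} showed that a Suslin tree can exist while all normal Aronszajn trees without Suslin subtrees are club isomorphic. We know of no published model in which the number of types is positive and less than the continuum.

We will determine all of the possible values below the continuum. In \textsf{ZFC}, such a value must belong to the sequence $0,1,3,7,15,\ldots$. For example, there cannot be exactly two types, or exactly $\omega$ many. Our main theorem is that every number in this sequence is consistently the number of types. No large cardinals are needed. An analogous study of $\omega_1$-dense sets of reals was made in \cite{ARS}.

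The same models address two problems about lines. A \emph{basis} for the Suslin lines is a set of Suslin lines such that every Suslin line contains a copy of one of them. From $\Diamond^+$, Baumgartner \cite{B} constructed a Suslin line which embeds into all of its uncountable suborders (see also \cite{LR}), and Scharfenberger-Fabian \cite{SF} constructed a Suslin algebra whose maximal chains are all isomorphic. These results control one line or algebra among many unrelated ones. We will show that the least size of a basis for all Suslin lines can be any $k$ with $1\le k\le\omega$. Next, an uncountable linear order is \emph{$2$-entangled} if every uncountable family of disjoint increasing pairs has members $(a,b)$ and $(a',b')$ with $a<a'$ and $b<b'$, and also members with $a<a'$ and $b'<b$. A $2$-entangled Suslin line was forced by Krueger \cite{K}, constructed from $\Diamond$ by Carroy, Levine, and Notaro \cite{CLN}, and shown to be consistent with the open graph axiom by Mart\'inez-Ranero and Polymeris \cite{MP}. We will prove that the existence of a Suslin line does not imply the existence of a $2$-entangled one.

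Our starting point is the theorem of \cite{K} that a normal Suslin tree is entangled iff it is free. In terms of a countable elementary submodel $M$, entangledness thus says that distinct nodes of height $M\cap\omega_1$ are mutually generic over $M$. Krueger and Stejskalov\'a \cite{KS} used this property to add automorphisms to a free tree with countable conditions. They point out that the first automorphism destroys freeness, which prevents them from iterating. We replace ``distinct'' by ``inequivalent'' for a suitable equivalence relation, and we replace one tree by a family of trees. The resulting property can be iterated. Lemmas \ref{onelink} and \ref{peel} adapt the notions of separation and the Key Property from \cite{KS}, Lemma \ref{special} is a variation of \cite[Theorem 3.4]{K2}, and Section 6 follows the usual proofs for proper iterations \cite{A} and for preserving a Suslin tree \cite{AS2,M}. To keep different types apart we prove an analogue of Britton's lemma on HNN extensions of groups.

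\section{Background}

All trees will be $\omega_1$-trees with hereditarily countable nodes. We allow the levels of a tree to be labelled in increasing order by the members of any club, and the label of a node is its \emph{height}. In particular, the restriction $T\res C$ to a club and the \emph{cone} $T^a:=\{x:a\le_T x\}$ keep the heights of $T$. Relabelling does not affect club isomorphism, since two labellings agree on a club. Level $\alpha$ of $T$ is $T_\alpha$, and $x\res\alpha$ is the node of height $\alpha$ below $x$. A tree is \emph{normal} if every node has incomparable nodes above it, every node extends to all higher levels, and nodes on limit levels are determined by their predecessors. The \emph{product} of finitely many trees consists of the tuples of nodes of equal height. We force with trees in the reverse order.

We use three standard facts about normal Suslin trees. Every dense open set includes a level. The downward closure of an uncountable set includes a cone \cite[Lemma 5.1]{K}. Two such trees $T$ and $U$ are club isomorphic iff their regular open algebras $\RO(T)$ and $\RO(U)$ are isomorphic. We call $T$ and $U$ \emph{near} if some cone of $T$ is club isomorphic to some cone of $U$, and \emph{far} otherwise. So they are near iff $\RO(T)$ and $\RO(U)$ have isomorphic nontrivial relative algebras.

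A \emph{map} from $U$ to $T$ is a strictly increasing, height preserving function into $T$ whose domain is a nonempty upward closed subset of $U\res C$, for some club $C$. Suppose that $U$ and $T$ are normal Suslin trees. By the second fact above, the image under a map of any cone of its domain includes $T^b\res C$ for some $b$. If $a\in U$ forces that $\dot y$ is a cofinal branch of $T$, then there is a map $f$ on some $U^a\res C$ such that each $u$ in its domain forces $f(u)\in\dot y$. Indeed, each $\dot y\cap T_\xi$ is decided by a level of $U$, and we can let $C$ be a club of closure points (see \cite[Proposition 3.1]{K2}).

Fix a large regular cardinal $\theta$. A \emph{suitable} model is a countable $M\prec H(\theta)$ containing the objects under discussion. We write $\delta$ for $M\cap\omega_1$ and $\bar M$ for the transitive collapse of $M$. An \emph{extension} of $\bar M$ is a model obtained from it by finitely many generic extensions. If a $V$-generic filter $G$ contains an $M$-generic condition, then $M[G]$ is suitable in $V[G]$, $M[G]\cap V=M$, and $\overline{M[G]}$ is an extension of $\bar M$.

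A \emph{branch over $M$} of a tree $U\in M$ is a cofinal branch of $U\cap M$. We identify each node of $U_\delta$ with its set of predecessors, but a branch over $M$ need not come from a node. If $U$ is Suslin, then all of its branches over $M$ are generic over $\bar M$. Conversely, if $U$ is normal and all nodes of $U_\delta$ are generic over $\bar M$, then $U$ is Suslin. For a map $f\in M$ and a branch $x$ meeting its domain, $f(x)$ is the branch generated by the images of the nodes of $x$.

\begin{lemma}\label{maps}
Let $U,T\in M$ be normal Suslin trees, and let $x$ and $y$ be branches over $M$ of $U$ and $T$.
\begin{enumerate}
\item $y\in\bar M[x]$ iff $y=f(x)$ for some map $f\in M$.
\item If $y\in\bar M[x]$ and $x$ is generic over an extension $N$ of $\bar M$, then so is $y$.
\item If $\bar M[x]=\bar M[y]$, then $U$ and $T$ are near. Conversely, if they are near, then this equation holds for some $x\in U_\delta$ and $y\in T_\delta$.
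\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the above remark to a name for $y$. For (2), write $y=f(x)$ and let $D\in N$ be dense open in $T\cap M$. The image of each cone includes a cone on a club, so $f^{-1}[D]$ is dense above any node of $\dom(f)\cap M$. Hence $x$ meets it.

For (3), write $y=f(x)$ and $x=f'(y)$. By the genericity of $x$, the composition $f'\circ f$ is the identity on the restriction of some cone to a club. So $f$ is injective there. Its image includes a cone on that club, and therefore $f$ matches a cone of $U$ with a cone of $T$. For the converse, take a club isomorphism of cones in $M$ and apply it on level $\delta$.
\end{proof}

\begin{lemma}\label{intersect}
Let $N\subseteq N'$ be extensions of $\bar M$, and let $g$ be generic over $N'$ for a poset in $N$. Then any branch $y$ in $N[g]\cap N'$ is in $N$.
\end{lemma}

\begin{proof}
Let $\dot y\in N$ be a name for $y$. Some $p\in g$ forces over $N'$ that $\dot y=\check y$. Then $y$ is the set of nodes which $p$ forces into $\dot y$.
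\end{proof}

\section{The number of Suslin trees}

In this section we prove the restrictions on the number of types which hold in \textsf{ZFC}.

\begin{lemma}\label{count}
Suppose that $k<\omega$, that $S_0,\ldots,S_{k-1}$ are pairwise far normal Suslin trees, and that every normal Suslin tree has a cone which is club isomorphic to one of them. Then there are exactly $2^k-1$ types.
\end{lemma}

\begin{proof}
Let $\chi(T)$ be the set of $c<k$ such that $T$ is near $S_c$. This set is nonempty and depends only on the type of $T$. Every nonempty subset of $k$ occurs, as we see by taking disjoint unions.

Say that $a\in T$ has color $c$ if $T^a$ is club isomorphic to $S_c$. The colored nodes are dense, and their colors are in $\chi(T)$. For each $c\in\chi(T)$, fix a cone of $T$ which is club isomorphic to a cone of $S_c$. These cones are disjoint, and a colored node in the one for $c$ has color $c$. So there is a maximal antichain of colored nodes in which every $c\in\chi(T)$ occurs infinitely often. It is countable. On a club, $T$ is therefore the disjoint union of $\omega$ copies of $S_c$ for each $c\in\chi(T)$. Thus, $\chi(T)$ determines the type of $T$.
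\end{proof}

\begin{thm}\label{zfc}
The number of types is either $2^k-1$ for some $k<\omega$ or at least $2^\omega$.
\end{thm}

\begin{proof}
If there are infinitely many pairwise far normal Suslin trees, then disjoint unions of countable subfamilies give $2^\omega$ types. Assume that there are not. Call a normal Suslin tree \emph{uniform} if any two of its cones are near. Every normal Suslin tree $T$ has a uniform cone. Otherwise, we could choose far cones $T^{a_0}$ and $T^{b_0}$, then far cones $T^{a_1}$ and $T^{b_1}$ inside $T^{b_0}$, and so on. The trees $T^{a_n}$ would be pairwise far.

We claim that a uniform tree $T$ is club isomorphic to each of its cones $T^b$. Fix an infinite antichain $\{b_n:n<\omega\}$ above $b$. Let $D_n$ be the set of $t$ such that $\RO(T^t)$ is isomorphic to a relative algebra of $\RO(T^{b_n})$. Each $D_n$ is dense open, so some infinite level $\{t_n:n<\omega\}$ is included in all of them. Sending the cone of $t_n$ into that of $b_n$, we see that $\RO(T)$ is isomorphic to a relative algebra of $\RO(T^b)$. The claim now follows from the Cantor--Bernstein theorem for complete Boolean algebras, due to Sikorski and Tarski: if $A\cong A\res a$ and $a\le b$, then $A\cong A\res b$.

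It follows that near uniform trees are club isomorphic. So a maximal family of pairwise far uniform trees, which is finite, satisfies the hypothesis of Lemma \ref{count}.
\end{proof}

\section{Suslin lines and isomorphisms}

We now relate Suslin lines to trees and define the forcing which will identify two of them.

A tree has \emph{rational successors} if it is normal, it has a root, its heights form a final segment of $\omega_1$, and the immediate successors of each node are ordered like $\q$. Every normal Suslin tree has a cone which is club isomorphic to such a tree. As in \cite{K}, the \emph{lexicographical order} puts a node to the left of its extensions and compares incomparable nodes where they split. Let $L(T)$ be the set of nodes of successor height other than the root, with this order. The sets $L(T^a)$ are open and convex in $L(T)$, and every nonempty open interval includes one of them. So the regular open algebra of $L(T)$ is $\RO(T)$.

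\begin{lemma}\label{lines}
Let $T$ and $U$ range over Suslin trees with rational successors.
\begin{enumerate}
\item $L(T)$ is a Suslin line.
\item Every Suslin line contains a copy of some $L(T)$.
\item If $L(T)$ embeds into $L(U)$, then $T$ and $U$ are near.
\end{enumerate}
\end{lemma}

\begin{proof}
The lexicographical order on all of $T$ is a dense Suslin line \cite[Lemma 2.3]{K}, and $L(T)$ is dense in it. This gives (1).

For (2), every Suslin line has a suborder $Y$ which is dense, is c.c.c., has no endpoints, and has no separable nonempty open interval. It is obtained by choosing representatives in the quotient used in \cite[Theorem II.4.4]{Ku} and removing endpoints. We build a tree of open convex subsets of $Y$, with root $Y$, in which the union of each level is dense. Given a node $I$, choose a maximal family of disjoint closed intervals $[x,y]\subseteq I$ with $x<y$, and let the intervals $(x,y)$ be the immediate successors of $I$. They are ordered like $\q$, and their union is dense in $I$. A limit level consists of the nonempty interiors of intersections of branches. Its union is dense, because every nonempty open interval has a subinterval avoiding the countably many endpoints chosen so far, and this subinterval lies inside a node of each earlier level. The resulting tree $T$ is normal, and it is Suslin since $Y$ is c.c.c. Taking left endpoints embeds $L(T)$ into $Y$.

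For (3), let $Y$ be the image of $L(T)$, and choose $b$ such that the downward closure of $Y$ includes $U^b$. Then $Y\cap L(U^b)$ is dense in $L(U^b)$, and it is isomorphic to an open convex subset of $L(T)$. So $\RO(U^b)$ is isomorphic to a relative algebra of $\RO(T)$.
\end{proof}

For a limit ordinal $\beta$, let $T[\beta]$ consist of $T_\beta$ and the members of $L(T)$ of height less than $\beta$.

\begin{definition}
Let $T$ and $T^*$ have rational successors. A condition in $\I(T,T^*)$ is a pair $p=(c_p,\varphi_p)$ such that:
\begin{enumerate}
\item $c_p$ is a closed set of countable limit ordinals above the heights of both roots, and has a largest element $\alpha_p$;
\item $\varphi_p$ is a function on $\bigcup\{T[\beta]:\beta\in c_p\}$ which preserves the lexicographical order and, for each $\beta\in c_p$, sends $T[\beta]$ onto $T^*[\beta]$ and $T_\beta$ onto $T^*_\beta$;
\item $\varphi_p$ restricts to a tree isomorphism from $T\res c_p$ to $T^*\res c_p$.
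\end{enumerate}
Let $q\le p$ if $c_q$ end-extends $c_p$ and $\varphi_p\subseteq\varphi_q$.
\end{definition}

We write $\I$ for $\I(T,T^*)$ when the trees are understood.

\begin{lemma}\label{extend}
Let $p\in\I$ and let $\beta>\alpha_p$ be a countable limit ordinal. Suppose that $e$ is a finite partial injection from $T_\beta$ to $T^*_\beta$ which preserves the lexicographical order, and $\varphi_p(s\res\alpha_p)=e(s)\res\alpha_p$ for all $s\in\dom(e)$. Then there is $q\le p$ with $c_q=c_p\cup\{\beta\}$ and $e\subseteq\varphi_q$.
\end{lemma}

\begin{proof}
Consider a node $a$ of height $\alpha_p$. The members of $T[\beta]$ above $a$ form a countable linear order without endpoints. Between any two of them lies a whole cone whose root has successor height less than $\beta$. So both the nodes of height $\beta$ and the remaining nodes are dense in this order. The same holds above $\varphi_p(a)$. A back-and-forth argument gives an isomorphism between the two orders which respects the two kinds of nodes and agrees with $e$. Add these isomorphisms to $\varphi_p$ for all $a$. Since cones are convex, the result is a condition.
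\end{proof}

The same argument applied to the roots shows that $\I$ is nonempty. If a generic filter $G$ on $\I$ preserves $\omega_1$, then it yields a club $C_G$ and a function $\varphi$ which gives isomorphisms $T\res C_G\cong T^*\res C_G$ and $L(T)\cong L(T^*)$.

Let $M$ be suitable. A \emph{matching} is a finite partial injection $e$, from branches of $T$ over $M$ to branches of $T^*$ over $M$, which preserves the lexicographical order. Define
$$
\I_e:=\{p\in\I\cap M:\varphi_p(s\res\alpha_p)=t\res\alpha_p\text{ for all }(s,t)\in e\}.
$$
An ordinal $\beta<\delta$ \emph{separates} $e$ if the branches in the domain of $e$ have distinct nodes of height $\beta$, and likewise for the range.

\begin{lemma}\label{onelink}
Let $N$ be an extension of $\bar M$ and let $e'=e\cup\{(s,t)\}$ be a matching. Assume that $e\in N$, that one of $s$ and $t$ is in $N$, and that the other is generic over $N$. If $D\in N$ is dense open in $\I_e$, then $D\cap\I_{e'}$ is dense open in $\I_{e'}$.
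\end{lemma}

\begin{proof}
By symmetry, assume that $s\in N$. Given $p\in\I_{e'}$, fix $\beta>\alpha_p$ which separates $e'$. The set
$$
O:=\{\varphi_q(s\res\alpha_q):q\in D,\ q\le p\}
$$
is in $N$. Let $t'\in M$ be a node of limit height $\gamma$ above $t\res\beta$. By Lemma \ref{extend} in $M$, there is $p'\le p$ in $\I_e$ with $\varphi_{p'}(s\res\gamma)=t'$. Any extension of $p'$ in $D$ provides a member of $O$ above $t'$. So $O$ is dense above $t\res\beta$, and by genericity $t$ meets $O$. A condition witnessing this extends $p$ and is in $D\cap\I_{e'}$.
\end{proof}

\section{Entangled systems}

In this section we introduce the property which our iteration will preserve.

\begin{definition}
Let $\F$ be a family of normal trees and $M$ a suitable model. An \emph{entangled system} for $\F$ over $M$ is a countable set $X$ of branches over $M$ of trees in $\F\cap M$, called \emph{points}, together with an equivalence relation on $X$, such that:
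\begin{enumerate}
\item[(E1)] for each $U\in\F\cap M$, every node of $U_\delta$ is a point;
\item[(E2)] any finitely many pairwise inequivalent points are mutually generic over $\bar M$;
\item[(E3)] any two equivalent points belong to $\bar M[z]$ for some point $z$ in their class;
\item[(E4)] for each $U\in\F\cap M$ and $a\in U\cap M$, the nodes of $U_\delta$ above $a$ represent infinitely many classes.
\end{enumerate}
A system $X'$ \emph{extends} $X$ if $X\subseteq X'$ and points equivalent in $X$ are equivalent in $X'$.\footnote{Formally, families are indexed, and a point is a branch together with the index of its tree.}
\end{definition}

For example, a normal Suslin tree $S$ is free, or equivalently entangled \cite[Theorem 5.4]{K}, exactly when $S_\delta$ with the relation of equality is such a system for $\{S\}$.

If a system exists, then (E1) and (E2) imply that all members of $\F$ are Suslin. By induction, (E3) holds for any finitely many equivalent points. A branch $y$ of a normal Suslin tree in $M$ \emph{lies over} a class $K$ if $y\in\bar M[x]$ for some $x\in K$. By (E2) and Lemma \ref{maps}(2), branches lying over distinct classes are mutually generic. In particular, a branch lies over at most one class.

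A normal tree $T$ is \emph{covered} by $\F$ if there is a map from a member of $\F$ onto $T\res C$, for some club $C$. If the members of $\F$ are Suslin, then so is any covered tree. Cones of covered trees are covered.

\begin{lemma}\label{covered}
Let $X$ be an entangled system for $\F$ over $M$, and let $T\in M$ be covered by $\F$. Then every node of $T_\delta$ lies over a class, and the nodes of $T_\delta$ above any $b\in T\cap M$ lie over infinitely many classes.
\end{lemma}

\begin{proof}
Let $f\in M$ witness that $T$ is covered. Its domain has countably many minimal nodes, so they are all in $M$. Hence any $t\in T_\delta$ equals $f(x)$ for a point $x$, and $t\in\bar M[x]$. For the second statement, apply (E4) to some $a\in M$ with $f(a)\ge b$.
\end{proof}

The next proposition supplies our ground model.

\begin{proposition}\label{start}
Assume $\Diamond$ and let $1\le k\le\omega$. Then there are a family $\F_0$ of normal Suslin trees and trees $S_c$ with rational successors, for $c<k$, such that:
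\begin{enumerate}
\item there is an entangled system for $\F_0$ over every suitable model;
\item the trees $S_c$ are covered by $\F_0$ and are pairwise far;
\item each $U\in\F_0$ has a map into $S_0$ with domain of the form $U\res C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a sequence $r$ of members of $\q\times\q$, let $\pi(r)$ be its sequence of first coordinates. We build a normal tree $R$ of such sequences, in which every node has all possible immediate successors, so that $S_0:=\pi[R]$ is normal and:
\begin{itemize}
\item[$(*)$] if $r\in R$ and $\pi(r)\le b\in S_0$, then $\pi(r')=b$ for some $r'\ge r$ in $R$.
\end{itemize}
For an injective tuple $\vec a$ of nodes of equal height, let $R_{\vec a}$ be the tree of tuples $\vec r\ge\vec a$ of equal height such that $\pi(r_i)=\pi(r_j)$ whenever $\pi(a_i)=\pi(a_j)$. It will be normal by $(*)$.

Only limit stages $\delta$ need attention. Consider the poset of functions which assign to finitely many pairs $(n,m)\in\omega\times\omega$ nodes of a common height less than $\delta$, so that the image of the node under $\pi$ depends only on $n$. It is ordered by enlarging the domain and extending the nodes. Take a filter generic over a countable transitive model which contains the tree built so far and the guess made by $\Diamond$ at $\delta$. It gives distinct cofinal branches $r_{n,m}$, whose images $b_n$ are distinct for distinct $n$. Put the branches $r_{n,m}$ on level $\delta$. By $(*)$ and genericity, every earlier node of $S_0$ is on some $b_n$, and every $r$ with $\pi(r)\in b_n$ is on some $r_{n,m}$. So $(*)$ and normality are maintained. Moreover, by $(*)$, any extension of part of a condition which respects the equalities under $\pi$ can be completed to an extension of the condition. So for $\vec a$ of height less than $\delta$, every node of height $\delta$ in $R_{\vec a}$ is generic over the model for the part of $R_{\vec a}$ below $\delta$. Thus guessed maximal antichains are sealed, and all of the trees $R_{\vec a}$ are Suslin.

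Let $\F_0$ consist of the trees $R_{\vec a}$ for which all $\pi(a_i)$ are equal. Then (3) is clear. Given $M$, let the points be the nodes of height $\delta$ in the members of $\F_0\cap M$. Two points are equivalent if their coordinates have the same image under $\pi$. The concatenation of pairwise inequivalent points is a node of some $R_{\vec a}\in M$ which is a cone of the product of their trees. This gives (E2). The distinct coordinates of two equivalent points together form a point, which gives (E3). Property (E4) follows from $(*)$.

For $0<c<k$ let $S_c:=R^{a_c}$, where the $a_c$ are distinct nodes of height $1$. Order $\q\times\q$ lexicographically. Then every $S_c$ has rational successors and is covered. If $x\ne x'$ are in $R_\delta$, then $x\notin\bar M[x']$. For $(x,x')$ is generic for some $R_{\vec a}$, and for any map $f\in M$ defined along $x'$, the pairs $(r,r')$ with $r\ne f(r')$ are dense above a node of this branch. Also, every node of $S_0$ of height $\delta$ is $\pi(x')$ for infinitely many $x'$. So the trees $S_c$ are pairwise far by Lemma \ref{maps}(3).
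\end{proof}

Let $\mathbb S(T)$ be the poset of finite partial functions from $T$ to $\omega$ which are injective on chains. If $T$ has no uncountable chain, then $\mathbb S(T)$ is c.c.c.\ and specializes $T$ \cite{BMR}.

\begin{lemma}\label{special}
Let $X$ be an entangled system for $\F$ over $M$, and let $T\in M$ be a normal Suslin tree. Assume that every finite product of members of $\F$ forces that $T$ has no cofinal branch. Then $\mathbb S(T)$ forces that $X$ is an entangled system for $\F$ over $M[G]$, and that far trees which are covered by $\F$ in $V$ remain far.
\end{lemma}

\begin{proof}
Let $W$ be a finite product of members of $\F$. It preserves $\omega_1$, since otherwise it would add a cofinal branch to the normal tree $T$. So $W$ forces that $\mathbb S(T)$ is c.c.c. Let $\dot D$ be an $\mathbb S(T)$-name for a dense open subset of $W$, and let $b$ be a generic branch of $W$ through a given node. The conditions which force some node of $b$ into $\dot D$ are dense, so in $V[b]$ countably many of them are predense. Any node of $b$ above the countably many witnesses is forced into $\dot D$ by every condition. Thus the nodes $w$ with $\Vdash w\in\dot D$ are dense in $W$. It follows that (E2) holds over $M[G]$, and the other properties are unaffected.

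Let $N:=\overline{M[G]}$, and suppose that $x$ and $y$ lie over classes and $y\in N[x]$. They are not mutually generic over $N$, so they lie over the same class. Fix a point $z$ with $x,y\in\bar M[z]$. By the product lemma, the collapse of $G\cap M$ is generic over $\bar M[z]$. So $y\in\bar M[x]$ by Lemma \ref{intersect}. The last statement now follows from Lemmas \ref{maps}(3) and \ref{covered} and elementarity.
\end{proof}

\section{Adding an isomorphism}

Throughout this section, $X$ is an entangled system for $\F$ over $M$, and $T,T^*\in M$ are trees with rational successors which are covered by $\F$. We will show that $\I=\I(T,T^*)$ can preserve the system, provided that we enlarge $\F$ and merge some classes.

A \emph{link} is a pair in $T_\delta\times T^*_\delta$, and its two entries are its \emph{ends}. For a set $e$ of links, let $\Gamma(e)$ be the multigraph whose vertices are the classes of $X$, with one edge for each link joining the classes over which its ends lie. We say that $e$ is \emph{acyclic} if $\Gamma(e)$ has no cycles, including loops and double edges. A pair $(\vec z,d)$ is \emph{admissible for $e$} if:
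\begin{enumerate}
\item $\vec z$ is a finite tuple of pairwise inequivalent points and $d\subseteq e$ is finite;
\item each end of a link in $d$ belongs to some $\bar M[z_i]$;
\item if the classes of $z_i$ and $z_j$ are connected in $\Gamma(e)$, then they are connected in $\Gamma(d)$.
\end{enumerate}

\begin{lemma}\label{peel}
Let $e$ be an acyclic matching consisting of links, and let $(\vec z,d)$ be admissible for $e$. If $D\in\bar M[\vec z]$ is dense open in $\I_d$, then $D\cap\I_e$ is dense in $\I_e$.
\end{lemma}

\begin{proof}
We use induction on the size of $e\setminus d$. Choose a link in $e\setminus d$, and if possible choose one with an end over a class represented in $\vec z$. By (3) and acyclicity, its ends lie over distinct classes which are not both represented. Call the ends $r$ and $r'$, where the class of $r'$ is not represented.

By adding a coordinate to $\vec z$, or by replacing one using (E3), we obtain a tuple $\vec w$ of pairwise inequivalent points such that $\bar M[\vec z]\subseteq\bar M[\vec w]$ and $r$ belongs to some $\bar M[w_i]$. Then $r'$ is generic over $\bar M[\vec w]$. Let $d'$ be $d$ together with the chosen link. By Lemma \ref{onelink}, $D\cap\I_{d'}$ is dense open in $\I_{d'}$. Append to $\vec w$ a point $w$ with $r'\in\bar M[w]$. By the choice of the link, the resulting tuple and $d'$ are admissible for $e$, so the inductive hypothesis applies.
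\end{proof}

\begin{lemma}\label{master}
Let $p\in\I\cap M$ and let $F$ be a finite set of pairwise inequivalent points. Then there is $q\le p$ with $\alpha_q=\delta$ such that $e:=\varphi_q\res T_\delta$ and $g:=\{r\in\I\cap M:q\le r\}$ satisfy:
\begin{enumerate}
\item $e$ is acyclic;
\item the members of $F$ are in distinct components of $\Gamma(e)$;
\item for $U\in\F\cap M$ and $a\in U\cap M$, the nodes of $U_\delta$ above $a$ meet infinitely many components of $\Gamma(e)$;
\item if $(\vec z,d)$ is admissible for $e$, then $g$ is generic for $\I_d$ over $\bar M[\vec z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define increasing sequences of acyclic matchings $e_n$ consisting of links and of finite sets of points $F_n$, and a descending sequence of conditions $p_n\in\I_{e_n}$. The members of $F_n$ will be in distinct components of $\Gamma(e_n)$. Start with $\emptyset$, $F$, and $p$. At stage $n$, a class is \emph{fresh} if it is isolated in $\Gamma(e_n)$ and disjoint from $F_n$. All but finitely many classes are fresh. There are countably many tasks of the following kinds, and we attend to each of them infinitely often.

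(a) Given $s\in T_\delta\setminus\dom(e_n)$, we add it to the domain. Choose a limit ordinal $\beta$ between $\alpha_{p_n}$ and $\delta$ which separates $e_n$, and such that $s\res\beta$ is on no branch in $\dom(e_n)$. By Lemma \ref{extend}, choose $p_{n+1}\le p_n$ in $\I_{e_n}$ with top level $\beta$. By Lemma \ref{covered}, there is $t\in T^*_\delta$ above $\varphi_{p_{n+1}}(s\res\beta)$ which lies over a fresh class different from that of $s$. Add the link $(s,t)$. Nodes of $T^*_\delta$ are added to the range in the same way.

(b) Given $U$ and $a$ as in (3), add to $F_n$ a node of $U_\delta$ above $a$ from a fresh class.

(c) Suppose that we are given $\vec z$, $d$, and a dense open subset $D\in\bar M[\vec z]$ of $\I_d$. If $(\vec z,d)$ is admissible for $e_n$, use Lemma \ref{peel} to choose $p_{n+1}\le p_n$ in $D\cap\I_{e_n}$.

The tasks (c) with $\vec z$ and $d$ empty ensure that the ordinals $\alpha_{p_n}$ are cofinal in $\delta$. The union $e$ of the $e_n$ is a bijection from $T_\delta$ to $T^*_\delta$ which agrees with every $p_n$. So the union of the $p_n$, with $e$ added on level $\delta$, is a condition $q$. Statements (1)--(3) are clear. A pair which is admissible for $e$ is admissible for all but finitely many $e_n$, which gives (4).
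\end{proof}

For the rest of the section, fix $F$, $q$, $e$, and $g$ as in the lemma, and a $V$-generic filter $G$ containing $q$. By (4), $q$ is $M$-generic, so $\omega_1$ is preserved in $V[G]$. The collapse of $M[G]$ is $N:=\bar M[g]$. The components of $\Gamma(e)$ will be the new classes. To satisfy (E3) we need new trees, which are iterated fiber products along the generic isomorphism $\varphi$.

\begin{definition}\label{scheme}
A \emph{scheme} $\sigma$ consists of the following objects in $V$:
\begin{enumerate}
\item a connected acyclic graph on some positive $n<\omega$, with oriented edges;
\item a club $C$, and for $i<n$ a tree $U_i\in\F$ and a node $a_i\in U_i$ of height $\min C$;
\item for each edge $\epsilon=(i,j)$, maps $f_\epsilon:U_i^{a_i}\res C\to T$ and $f^*_\epsilon:U_j^{a_j}\res C\to T^*$, where the nodes $f_\epsilon(a_i)$ are distinct for distinct edges.
\end{enumerate}
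A tuple $\vec u\ge\vec a$ with a common height in $C\cap C_G$ is a \emph{solution} if $\varphi(f_\epsilon(u_i))=f^*_\epsilon(u_j)$ for all edges $\epsilon=(i,j)$. Solutions for a condition $r$ are defined in the same way from $c_r$ and $\varphi_r$. Let $U_\sigma$ be the tree of solutions which have uncountably many solutions above them. Let $\F'$ consist of the members of $\F$ and all nonempty trees $U_\sigma$.
\end{definition}

\begin{thm}\label{step}
In $V[G]$, the members of $\F'$ are normal Suslin trees, and $X$ extends to an entangled system for $\F'$ over $M[G]$ in which the members of $F$ are pairwise inequivalent.
\end{thm}

\begin{proof}
Each $U_\sigma$ is downward closed among the solutions. As levels are countable, each of its nodes extends to all higher levels. Its nodes on limit levels are determined by their predecessors. If $U_\sigma\in M[G]$, then we may take $\sigma\in M$.

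Let $\sigma\in M$, and let $\vec x$ be a tuple of points of $X$ such that $x_i$ is a branch of $U_i$ through $a_i$ and $(f_\epsilon(x_i),f^*_\epsilon(x_j))\in e$ for all edges $\epsilon=(i,j)$. Then $\vec x$ determines a cofinal sequence of solutions below $\delta$. By elementarity these solutions are in $U_\sigma$, so $\vec x$ is a branch of $U_\sigma$ over $M[G]$. Let $X'$ consist of the points of $X$ and all such $\vec x$.

Distinct edges of $\sigma$ give distinct links, and the link given by $(i,j)$ joins the classes of $x_i$ and $x_j$. So a path in $\sigma$ gives a walk in $\Gamma(e)$ without repeated edges. Since $e$ is acyclic, the coordinates of $\vec x$ are pairwise inequivalent in $X$, and they are all in one component of $\Gamma(e)$. Declare two members of $X'$ equivalent if they are in the same component. Then $X'$ extends $X$, and the members of $F$ are inequivalent.

\emph{Proof of (E1).} A node of $U_\sigma$ of height $\delta$ is a tuple of points of $X$ which is a solution for $q$. So it is in $X'$.

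\emph{Proof of (E2).} Fix finitely many members of $X'$ in distinct components. We may regard a point of $X$ as coming from a scheme with one vertex, since the tree of such a scheme is dense in a cone of the original tree. Let $\vec z$ be the concatenation of the given tuples, and let $d$ be the set of links given by the edges of their schemes. Then $(\vec z,d)$ is admissible for $e$. Let $Z$ be the product of the trees of the points $z_i$, and let $W\subseteq Z$ be the product of the trees $U_\sigma$ involved. Suppose that $\dot D\in M$ and $D:=\dot D^G$ is dense in $W$.

Call $(r,\vec v)\in\I\times Z$ \emph{successful} if $\vec v$ has height $\alpha_r$, the parts of $\vec v$ are solutions of the given schemes for $r$, and $r$ forces some particular tuple $\vec v_1\le\vec v$ into $\dot D$. It suffices to show that $(r,\vec z\res\alpha_r)$ is successful for some $r\in g$. Suppose not. By Lemma \ref{master}(4), there is $p\in g$ such that $(r,\vec z\res\alpha_r)$ is not successful for any $r\le p$ in $\I_d$. Let
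$$
Y:=\{\vec v\in Z:(r,\vec v)\text{ is successful for some }r\le p\}.
$$
Then $Y\in M$. No node of $\vec z$ is in $Y$, since a witness $r$ could be found in $M$ and would then be in $\I_d$. As $\vec z$ is generic for $Z$ over $\bar M$, some node $\vec v_0$ of $\vec z$ has no member of $Y$ above it, and we may take $\vec v_0\in W$. Choose $\vec v_1\in D$ above $\vec v_0$. If $\vec v\in W$ is sufficiently high above $\vec v_1$, then the member of $G$ whose top level is the height of $\vec v$ extends $p$ and forces $\vec v_1\in\dot D$. So $\vec v\in Y$, which is a contradiction.

By (E1), (E2), and elementarity, the members of $\F$ remain Suslin. So no $U_\sigma$ has an uncountable chain. It follows that each member of $\F'$ is normal, and hence is Suslin by (E1) and (E2).

\emph{Proof of (E3).} Given two equivalent members of $X'$, choose a finite connected subgraph of $\Gamma(e)$ containing the classes of all of their coordinates. For each vertex $K$ of it, choose $w_K\in K$ such that $\bar M[w_K]$ contains the given coordinates in $K$ and the ends over $K$ of the chosen edges. Each such end is $f(w_K)$ for a map $f\in M$. Restrict these maps to a common club and to the cones above sufficiently high nodes of the branches $w_K$. This gives a scheme in $M$ for which the tuple $\vec w$ is in $X'$. It is in the same component as the two given points, and both of them belong to $N[\vec w]$.

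\emph{Proof of (E4).} For trees in $\F$, this is Lemma \ref{master}(3). Let $\vec b\in U_\sigma\cap M[G]$. Projection to the first coordinate is a map into the Suslin tree $U_0$. So there is $a\in U_0\cap M$ such that every node of $U_0$ of height $\delta$ above $a$ is the first coordinate of a node of $U_\sigma$ above $\vec b$. Now apply Lemma \ref{master}(3) to $a$.
\end{proof}

We next show that the forcing makes no identifications other than the intended ones.

\begin{lemma}\label{britton}
Suppose that $x$ and $y$ lie over classes of $X$ and $y\in N[x]$. Then their classes are joined by a path $K_0,\ldots,K_m$ in $\Gamma(e)$. For $1\le i\le m$, let $r_i$ and $r_i'$ be the ends of the $i$-th link of the path, lying over $K_{i-1}$ and $K_i$ respectively. Let $r_0':=x$. Then:
\begin{enumerate}
\item $y\in\bar M[r_m']$;
\item if $m>0$, then $r_1\in\bar M[x]$.
\end{enumerate}
\end{lemma}

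\begin{proof}
If there were no path, then $x$ and $y$ would be mutually generic over $N$ by Theorem \ref{step} and Lemma \ref{maps}(2). Let $d$ be the set of links of the path and let $r_{m+1}:=y$. For $i\le m$, choose $w_i\in K_i$ with $r_i',r_{i+1}\in\bar M[w_i]$. Then $(\vec w,d)$ is admissible for $e$, so $g$ is generic for $\I_d$ over $\bar M[\vec w]$.

(1) The model $N_0:=\bar M[w_0,\ldots,w_{m-1},r_m']$ contains $x$ and $d$. So $y$ is in $N_0[g]\cap\bar M[\vec w]$, and hence is in $N_0$ by Lemma \ref{intersect}. Now $y\in\bar M[w_m]$, and $(w_0,\ldots,w_{m-1})$ is generic over $\bar M[w_m]$. So the same lemma gives $y\in\bar M[r_m']$.

(2) Let $N_1:=\bar M[x]$ and suppose that $r_1\notin N_1$. By the intermediate model theorem, $\bar M[w_0]=N_1[h]$ for a filter $h$ which is generic over $N_1$ for some poset $\mathbb B$. Then $(h,w_1,\ldots,w_m)$ is generic over $N_1$ for the product of $\mathbb B$ with the trees of $w_1,\ldots,w_m$. Fix a $\mathbb B$-name for $r_1$, and for $1\le i\le m$ fix maps in $M$ sending $w_i$ to $r_i'$ and to $r_{i+1}$. These provide names for $d$ and $y$.

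By Lemma \ref{master}(4), applied to $w_0$ and the empty set of links, $g$ is generic for $\I\cap M$ over $N_1$. So $y=\dot y^g$ for a name $\dot y\in N_1$. Since $g$ is also generic for $\I_d$ over $\bar M[\vec w]$, there is $p\in g$ which forces over $N_1$ that $\dot y$ is a cofinal branch, and which satisfies:
\begin{itemize}
\item[$(\dagger)$] $p\in\I_d$, and no extension of $p$ in $\I_d$ forces over $N_1$ a node outside of $y$ into $\dot y$.
\end{itemize}
Fix $\beta$ separating $d$. Choose a condition $(b,v_1,\ldots,v_m)$ in the filter $(h,w_1,\ldots,w_m)$ which forces $(\dagger)$, forces that $r_1$ is a branch not in $N_1$, and decides all of the ends on level $\beta$. We also require each $v_i$ to be in the domains of the chosen maps.

We now make two copies of the path. Choose filters $h^0$ and $h^1$ containing $b$ which are mutually generic over $N_1$. Then, for $i=1,\ldots,m$ in turn, choose branches $w_i^0$ and $w_i^1$ through $v_i$ which are mutually generic over the model generated by the earlier choices. The two resulting copies of $r_1$ are distinct by Lemma \ref{intersect}. For $i\ge1$, the two copies of $r_i'$ are distinct by Lemma \ref{maps}(2), and so are the two copies of $r_{i+1}$. Interchanging $w_i^0$ and $w_i^1$ if necessary when they are chosen, we arrange that the copies of $r_i'$ are in the same lexicographical order as the copies of $r_i$. By the choice of $\beta$, the union of the two copies $d^0$ and $d^1$ of $d$ is a matching. For each $\ell<2$, the filter $(h^\ell,w_1^\ell,\ldots,w_m^\ell)$ is generic over $N_1$. So $(\dagger)$ holds for $d^\ell$ and the corresponding copy $y^\ell$ of $y$.

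Fix a level $\xi$ on which $y^0$ and $y^1$ differ. Let $D\in N_1$ be the dense open set of conditions in $\I\cap M$ which are incompatible with $p$ or decide the node of $\dot y$ of height $\xi$. Apply Lemma \ref{onelink} $2m$ times, adding the pairs of $d^0\cup d^1$ in the order in which the branches $w_i^\ell$ were chosen. We obtain an extension of $p$ in $D\cap\I_{d^0\cup d^1}$. By $(\dagger)$, the node of height $\xi$ which it forces into $\dot y$ is on both $y^0$ and $y^1$. This is a contradiction.
\end{proof}

\begin{thm}\label{far}
Let $S,S'\in M$ be far trees covered by $\F$, and assume that $S$ is far from both $T$ and $T^*$. Then $S$ and $S'$ are far in $V[G]$.
\end{thm}

\begin{proof}
Otherwise there are $x\in S_\delta$ and $y\in S'_\delta$ with $N[x]=N[y]$. Apply Lemma \ref{britton} in both directions. If $m=0$, then (1) gives $\bar M[x]=\bar M[y]$. If $m>0$, then $r_1\in\bar M[x]$ by (2), and $x\in\bar M[r_1]$ by (1) for the reversed path. So in $V$, the tree $S$ is near $S'$, $T$, or $T^*$ by Lemma \ref{maps}(3), contrary to our assumptions.
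\end{proof}

\section{Consistency results}

Assume $\Diamond$ and $2^{\omega_1}=\omega_2$. Fix $1\le k\le\omega$, and fix $\F_0$ and the trees $S_c$ from Proposition \ref{start}. We define a countable support iteration $\langle\p_\alpha,\dot{\mathbb A}_\beta:\alpha\le\omega_2,\ \beta<\omega_2\rangle$, together with names for an increasing sequence of families $\F_\alpha$. At limit stages, $\F_\alpha$ is the union of the earlier families.

Along with the definition, we prove by induction that $\p_\alpha$ is proper and $\omega_2$-c.c., preserves \textsf{CH} if $\alpha<\omega_2$, and forces that the members of $\F_\alpha$ are normal Suslin trees and the $S_c$ are pairwise far. The trees $S_c$ stay covered, so they stay Suslin. Proposition \ref{start}(3) persists for $\F_\alpha$, as each $U_\sigma$ projects to its first coordinate. We do not claim that the iterands are proper in the intermediate models, so we will give the iteration arguments directly.

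At stage $\alpha$, work in $V[G_\alpha]$ and let $T$ be the tree supplied by a bookkeeping function. If $T$ is not a Suslin tree with rational successors, force trivially and keep the same family. Otherwise, let $n_\alpha(T)$ be the least $n\ge1$ such that some node of a product of $n$ members of $\F_\alpha$ forces that $T$ has a cofinal branch, or $\infty$ if there is no such $n$.

\emph{Case 1:} $n_\alpha(T)=\infty$. Let $\mathbb A_\alpha:=\mathbb S(T)$ and $\F_{\alpha+1}:=\F_\alpha$.

\emph{Case 2:} $n_\alpha(T)=1$. There is a map from a member of $\F_\alpha$ to $T$, so some cone $T^b$ is covered. If $T^b$ is near some $S_c$, extend $b$ so that $T^b$ is club isomorphic to a cone of $S_c$. Otherwise let $c:=0$. In either event, $T^b$ is far from $S_{c'}$ for all $c'\ne c$. Let $\mathbb A_\alpha:=\I(T^b,S_c)$.

\emph{Case 3:} $1<n_\alpha(T)<\infty$. Fix witnessing trees $U_0,\ldots,U_{n-1}$ and a witnessing node $(a_0,\ldots,a_{n-1})$. For $i<2$, fix $b_i\in S_0$ and a map $f_i$, with domain included in $U_i^{a_i}$, onto the restriction of $S_0^{b_i}$ to a club. Let $\mathbb A_\alpha:=\I(S_0^{b_0},S_0^{b_1})$.

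In Cases 2 and 3, let $\F_{\alpha+1}$ be the family $\F_\alpha'$ of Definition \ref{scheme}. By \textsf{CH}, each iterand has size at most $\omega_1$, and we identify it with a poset of countable ordinals.

\begin{lemma}\label{iterate}
Let $\alpha<\gamma\le\omega_2$, and let $M$ be suitable and contain $\alpha$ and the iteration up to $\gamma$. Suppose that $q\in\p_\alpha$ is $M$-generic and forces that:
\begin{enumerate}
\item $\dot X$ is an entangled system for $\F_\alpha$ over $M[G_\alpha]$;
\item $\dot F$ is a finite set of pairwise inequivalent points of $\dot X$;
\item $\dot p\in\p_\gamma\cap M$ and $\dot p\res\alpha\in G_\alpha$.
\end{enumerate}
Then there is an $M$-generic $r\in\p_\gamma$ with $r\res\alpha=q$ which forces that $\dot p\in G_\gamma$, that $\dot X$ extends to an entangled system for $\F_\gamma$ over $M[G_\gamma]$ in which the members of $\dot F$ are pairwise inequivalent, and that the $S_c$ are pairwise far.
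\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $\gamma=\beta+1$, then by the inductive hypothesis we may assume that $\alpha=\beta$. In $V[G_\beta]$, apply either Lemma \ref{special}, or else Lemma \ref{master} and Theorem \ref{step}, to $M[G_\beta]$. In Cases 2 and 3, all but one of the trees $S_c$ are far from both of the trees being identified. So Theorem \ref{far} shows that the $S_c$ remain pairwise far.

Let $\gamma$ be a limit ordinal. Fix an increasing sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in $M\cap\gamma$ with $\alpha_0=\alpha$, and write $M_n$ for $M[G_{\alpha_n}]$. Starting from the given objects, we define $q_n$, $\dot X_n$, $\dot F_n$, and $\dot p_n$ satisfying the hypotheses of the lemma for $\alpha_n$. At step $n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$, and let $\p$ be the quotient $\{p\in\p_\gamma:p\res\alpha_n\in G_{\alpha_n}\}$. We choose $p_{n+1}\le p_n$ in $\p\cap M$ and $F_{n+1}\supseteq F_n$ by attending to one task. Fixing names for enumerations of $X_m$ and $M_m$ as they appear, we arrange that each task is considered infinitely often.

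(a) Given a dense set $E\in M$ of $\p_\gamma$, choose $p_{n+1}\in E$. This is possible since $E\cap\p$ is dense in $\p$ and $M_n\cap V=M$.

(b) Suppose that we are given a tuple $\vec x$ of points and a name $\dot D\in M$. Let $W$ be the product of the trees of these points. Consider the nodes $v\in W$ for which some extension of $p_n$ in $\p$ forces that if $\dot D$ is dense open in $W$, then $v\in\dot D$. They form a dense set in $M_n$. If the points are pairwise inequivalent in $X_n$, then $\vec x$ contains such a node, and we let $p_{n+1}\in M$ witness this.

(c) Given $U\in\F_{\alpha_n}\cap M_n$ and $a\in U\cap M_n$, add to $F_n$ a node of $U_\delta$ above $a$ which is inequivalent in $X_n$ to all members of $F_n$.

(d) Suppose that we are given nodes $x$ and $y$ of height $\delta$ in two of the trees $S_c$, and a name $\dot f\in M$. If possible, choose $p_{n+1}$ to force $\dot f(u)=v$ for some $u\in x$ and $v\notin y$.

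Then apply the inductive hypothesis from $\alpha_n$ to $\alpha_{n+1}$, with $q_n$, $\dot X_n$, $\dot F_{n+1}$, and $\dot p_{n+1}\res\alpha_{n+1}$, to obtain $q_{n+1}$ and $\dot X_{n+1}$.

Let $r:=\bigcup_nq_n$, and let $G_\gamma$ be generic with $r\in G_\gamma$. Each $p_n$ has support included in $M\cap\gamma$, and $p_n\res\alpha_m\in G_{\alpha_m}$ for all $m$. So $p_n\in G_\gamma$. By (a), $r$ is $M$-generic. Let $X$ be the union of the $X_n$, with the union of their equivalence relations. Every member of $\F_\gamma\cap M[G_\gamma]$ is in some $\F_{\alpha_n}\cap M_n$. So (E1) and (E3) are inherited from the $X_n$. Points which are inequivalent in $X$ are inequivalent in every $X_n$ containing them, so (b) gives (E2). The members of $\bigcup_nF_n$ are pairwise inequivalent in $X$, so (c) gives (E4).

Finally, suppose that distinct trees $S_c$ and $S_{c'}$ are near in $V[G_\gamma]$. Then they have nodes $x$ and $y$ of height $\delta$ which generate the same extension of $\overline{M[G_\gamma]}$. For all $n$ we have $\bar M_n[x]\ne\bar M_n[y]$, and the models $\bar M_n$ increase. So by symmetry we may assume that $y\notin\bar M_n[x]$ for all $n$. Fix a name $\dot f\in M$ for a map sending $x$ to $y$, and a step $n$ at which (d) was considered for $x$, $y$, and $\dot f$. The choice in (d) was impossible, since $p_{n+1}\in G_\gamma$. Hence the set of nodes $v$ such that some extension of $p_n$ in $\p\cap M$ forces $\dot f(u)=v$ for some $u\in x$ is included in $y$. This set is cofinal in $y$ and belongs to $\bar M_n[x]$, which is a contradiction.
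\end{proof}

Taking $\alpha=0$ and using Proposition \ref{start}(1), we see that $\p_\gamma$ is proper and forces the required statements about $\F_\gamma$ and the $S_c$. The next lemma completes the induction. Its proof is Shelah's argument with isomorphic models (see \cite{A}).

\begin{lemma}
$\p_\gamma$ is $\omega_2$-c.c.\ for all $\gamma\le\omega_2$, and preserves \textsf{CH} if $\gamma<\omega_2$.
\end{lemma}

\begin{proof}
Let $\gamma<\omega_2$. Suppose that $j:M\to M'$ is an isomorphism of suitable models which fixes the iteration up to $\gamma$ and a surjection of $\omega_1$ onto $\gamma$. Then $j$ fixes every ordinal in $M\cap(\gamma+1)$. Let $G$ be generic and contain an $M$-generic condition. We claim that for $\eta\in M\cap(\gamma+1)$, if $p\in G_\eta\cap M$ then $j(p)\in G_\eta$. The conditions $p$ and $j(p)$ have the same support. For $\zeta$ in this support, some $p'\in G_\zeta\cap M$ forces that $p(\zeta)$ is a particular countable ordinal $\nu\in M$. By induction on $\eta$, $j(p')\in G_\zeta$, and $j(p')$ forces that $j(p)(\zeta)=\nu$. So $p$ and $j(p)$ have the same value in every coordinate, which proves the claim.

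By \textsf{CH}, there are only $\omega_1$ isomorphism types of countable structures. So among any $\omega_2$ conditions there are two, $p$ and $p'$, such that $j(p)=p'$ for some $j$ as above. By properness and the claim, they are compatible. Similarly, given a condition $p$ and $\omega_2$ names for subsets of $\omega$, some such $j$ fixes $p$ and sends one name to another. An $M$-generic extension of $p$ forces that these two names are equal. So \textsf{CH} is preserved. The chain condition for $\p_{\omega_2}$ follows from that of its initial segments by the usual $\Delta$-system argument.
\end{proof}

Counting nice names now shows that $\p_{\omega_2}$ has size at most $\omega_2$, and that every subset of $\omega_1$ in the final model appears at an earlier stage. We choose the bookkeeping so that a copy of each tree with rational successors in the final model is considered at unboundedly many stages.

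\begin{lemma}\label{decrease}
If Case 3 holds at stage $\alpha$, then $n_{\alpha+1}(T)<n_\alpha(T)$.
\end{lemma}

\begin{proof}
By a density argument and Lemma \ref{iterate}, we may assume that there is an entangled system $X$ for $\F_\alpha$ over a suitable model $M[G_\alpha]$, and that the next generic filter contains a condition as in Lemma \ref{master}. Let $X'$ be the system of Theorem \ref{step}, and use the notation of Case 3. Choose nodes $x_0$ and $x_1$ of height $\delta$ such that $(f_0(x_0),f_1(x_1))$ is a link in $e$. They are inequivalent in $X$ and equivalent in $X'$. By (E3), there is $w$ in their new class with $x_0,x_1\in\overline{M[G_{\alpha+1}]}[w]$. By (E4), choose nodes $x_i$ of height $\delta$ above $a_i$, for $2\le i<n$, such that $w,x_2,\ldots,x_{n-1}$ are pairwise inequivalent in $X'$.

The points $x_0,\ldots,x_{n-1}$ are pairwise inequivalent in $X$. So they are mutually generic over $\overline{M[G_\alpha]}$, and the extension which they generate contains a cofinal branch of $T\cap M[G_\alpha]$. This branch belongs to $\overline{M[G_{\alpha+1}]}[w,x_2,\ldots,x_{n-1}]$, which is a generic extension by a product of $n-1$ members of $\F_{\alpha+1}$. The lemma follows by elementarity.
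\end{proof}

\begin{thm}\label{main}
Assume $\Diamond$ and $2^{\omega_1}=\omega_2$, and let $1\le k\le\omega$. Then there is a proper $\omega_2$-c.c.\ forcing extension with pairwise far Suslin trees $S_c$, for $c<k$, which have rational successors and satisfy the following. For every Suslin tree $T$ with rational successors, there are $b\in T$ and $c<k$ such that $T^b$ is club isomorphic to $S_c$ and $L(T^b)$ is isomorphic to $L(S_c)$.
\end{thm}

\begin{proof}
Force with $\p_{\omega_2}$, and let $T$ be such a tree in the extension. It is Suslin in every intermediate model which contains it, and Case 1 never applies to it. The number $n_\alpha(T)$ does not increase with $\alpha$, since a branch which is generic over a later model is generic over an earlier one. By Lemma \ref{decrease}, Case 3 applies to $T$ only finitely often. So Case 2 applies at some stage, and that stage adds the required isomorphisms.
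\end{proof}

\begin{corollary}
For every $k<\omega$, it is consistent relative to \textsf{ZFC} that there are exactly $2^k-1$ normal Suslin trees up to club isomorphism. In any model of \textsf{ZFC}, if this number is less than the continuum then it has that form.
\end{corollary}

\begin{proof}
The case $k=0$ is Suslin's hypothesis. For $k>0$, apply Theorem \ref{main} over $L$, and then Lemma \ref{count}. The second statement is Theorem \ref{zfc}.
\end{proof}

\begin{corollary}
For every $1\le k\le\omega$, it is consistent relative to \textsf{ZFC} that Suslin lines exist, the least size of a basis for them is $k$, and none of them is $2$-entangled.
\end{corollary}

\begin{proof}
Work in the model of Theorem \ref{main}. By Lemma \ref{lines}(1,2), the lines $L(S_c)$ form a basis. If a Suslin line embeds into both $L(S_c)$ and $L(S_{c'})$, then so does some $L(S_{c''})$, and $c=c''=c'$ by Lemma \ref{lines}(3). So no basis has fewer than $k$ members.

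Let $a$ and $a'$ be incomparable nodes of $S_c$, with $a$ to the left of $a'$. Each of $L(S_c^a)$ and $L(S_c^{a'})$ contains a member of the basis, which must be $L(S_c)$. Let $j$ and $j'$ be the two embeddings. The pairs $(j(x),j'(x))$, for $x\in L(S_c)$, are disjoint and increasing, and any two of them are ordered in the same way in both coordinates. So no linear order which contains $L(S_c)$ is $2$-entangled.
\end{proof}

The pairs in the last proof are separated by a single point, so in these models no Suslin line is even weakly $2$-entangled in the sense of \cite{K}. In contrast to the model of Abraham and Shelah, our iteration adds reals. We do not know whether the same finite numbers of types can occur under \textsf{CH}.

\end{document}
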